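\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Int}{int}
\numberwithin{equation}{section}

\begin{document}
\title[Leaf-wise intersections without Floer homology]
{Infinitely many leaf-wise intersections without Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Leaf-wise intersections, holomorphic discs, Lefschetz fibrations}

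\begin{abstract}
Albers and McLean used Lefschetz fibrations to produce contact manifolds whose
bounding exact embeddings, under a condition on first cohomology, generically
have infinitely many leaf-wise intersections. We prove their theorem by
deforming a single constant holomorphic disc. The argument uses no Floer
homology of any kind. It also gives leaf-wise intersections with unbounded time
shifts in the absence of any genericity assumption.
\end{abstract}
\maketitle

\section{Main Results}

The following contact manifolds were introduced by Albers and McLean \cite{AM}.
Take a Lefschetz fibration $\pi:\widetilde E\to\D$ of dimension $2n\geq4$ over
the closed unit disc. Suppose that it has a critical point and that its fiber
$F$ is a (connected) Liouville domain. Deleting the fibers over a small open
disc of regular values leaves a convex Lefschetz fibration $E$ over an annulus.
Rounding the corners of $\p E$ gives a contact manifold $(\Sigma,\xi)$, which is
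described further in Section \ref{sec:construction}.

Throughout, $(M,\om=d\lambda)$ is exact and convex at infinity: the complement
of some compact set is symplectomorphic to the positive half of the
symplectization of a closed contact manifold. We call an embedding
$\iota:\Sigma\hookrightarrow M$ \emph{admissible} if $\ker\iota^*\lambda=\xi$
and $\iota(\Sigma)$ bounds a compact region $V$ for which
$\mathrm H^1(V;\R)\to\mathrm H^1(\Sigma;\R)$ is onto.

\begin{Thm}[{\cite[Theorem 1.1]{AM}}]\label{thm:main}
For a generic admissible embedding $\iota$, a generic $\phi\in\Ham_c(M,\om)$ has
infinitely many leaf-wise intersections on $\iota(\Sigma)$.
\end{Thm}

Here $x\in\iota(\Sigma)$ is a \emph{leaf-wise intersection} with \emph{time
shift} $T\in\R$ if $\phi(x)=\varphi^T(x)$, where $\varphi^T$ is the Reeb flow of
$\lambda|_{\iota(\Sigma)}$. Generic means belonging to a countable intersection
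of $C^\infty$-open dense sets. Theorem \ref{thm:main} follows by a dimension
count from the next statement.

\begin{Thm}\label{thm:shifts}
For every admissible embedding $\iota$ and every $\phi\in\Ham_c(M,\om)$ the time
shifts of the leaf-wise intersections form an unbounded subset of $\R$.
\end{Thm}

\begin{Cor}[{\cite[Corollary 1.2]{AM}}]
The image of an admissible embedding is not displaceable.
\end{Cor}

\begin{proof}
For any $\phi$, Theorem \ref{thm:shifts} provides $x\in\iota(\Sigma)$ with
$\phi(x)\in\iota(\Sigma)$.
\end{proof}

\begin{Rmk}
The proof in \cite{AM} first shows that $V$ has infinite dimensional symplectic
homology. That step uses the symplectic homology of Lefschetz fibrations
\cite{McL}, a product formula, the Floer homology of $T^*S^1$, and Viterbo's
non-vanishing theorem \cite{Vit}. The result is carried over to Rabinowitz Floer
homology, and from $V$ to $M$, by \cite{CFO}. It is then converted into
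leaf-wise intersections by the invariance and transversality theorems of
\cite{AF1,AF3}. We use none of these results. In particular, the statement about
symplectic homology \cite[Theorem 1.3]{AM} is bypassed and is not reproved here.
Our analysis takes place on a compact disc and involves no gluing theorem.
\end{Rmk}

\subsection*{Idea of the proof}
On a region $S^1\times F$ of $\Sigma$, the Reeb flow of a model contact form
rotates the circle. The product of this circle with a vanishing cycle gives a
Lagrangian $P\subset V$. Rotating a point of $P$ a total of $k$ times gives a
solution of Floer's equation with zero energy, which in rotating coordinates is
a constant disc. We follow this solution while the Hamiltonian is increased from
a model $K$ to any $H\geq K$ that is small on $P$. Stretching the disc then
produces a periodic orbit of $H$ with action of order $k$. If $H$ combines
$\phi$ with a steep step along $\iota(\Sigma)$, the orbit yields a leaf-wise
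intersection with time shift at least of order $k$.

The use of the winding number around the annulus and of the vanishing cycle
comes from \cite{AM}. Deforming a trivial solution and stretching its domain is
the method of Gromov \cite{Gro} and Hofer--Viterbo \cite{HV}. For cylinders with
Lagrangian boundary see \cite{GL,Alb,CZ}, and for rotating coordinates see
\cite{Sei,AkS}. The shape of $K$ is taken from \cite{Vit}, and the comparison
with a model Hamiltonian is in the spirit of \cite{BPS}. The steep step is due
to Hofer \cite{Hof}, see also \cite{Gin}, and closed leaves are excluded
generically as in \cite{AF3}. Floer homology has been used to prove a result
like Theorem \ref{thm:shifts} in cotangent bundles \cite{AF2}, and to detect
leaf-wise intersections by Lagrangians \cite{Ven}. The particular difficulty
here is that the rotation exists only on an open subset of $M$, and the winding
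number need not extend to $M$. Lemma \ref{lem:interior} deals with both points.

\subsection*{Organization of the article}
Section \ref{sec:def} fixes conventions and lists the analytic facts we use.
Section \ref{sec:rot} isolates the relevant property of $\Sigma$ and states an
existence theorem for periodic orbits, which is proved in Section
\ref{sec:proof}. Section \ref{sec:construction} checks the property for the
manifolds above. Section \ref{sec:final} deduces Theorems \ref{thm:main} and
\ref{thm:shifts}.

\section{Main Definitions}\label{sec:def}

We write $S^1=\R/\Z$. For $H:S^1\times M\to\R$ the Hamiltonian vector field and
the action of a loop $x$ are given by
\[
\om(X_{H_t},\cdot)=-dH_t,\qquad
\A_H(x)=\int_{S^1}x^*\lambda-\int_0^1H_t(x(t))\,dt .
\]
Suppose that $\lambda=\rho\alpha$ on $(0,\infty)\times\Sigma$, where $\alpha$ is
a contact form with Reeb field $R$. Then a function $h(\rho)$ has Hamiltonian
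vector field $h'(\rho)R$, and its $1$-periodic orbits at level $\rho$ have
action $\rho h'(\rho)-h(\rho)$.

Let $J$ be an $\om$-compatible almost complex structure and $H^s$ a family of
Hamiltonians. If $u(s,t)$, $t\in S^1$, solves \emph{Floer's equation}
\begin{equation}\label{eq:floer}
\p_su+J\big(\p_tu-X_{H^s_t}(u)\big)=0,
\end{equation}
then $a(s):=\A_{H^s}(u(s,\cdot))$ satisfies
\begin{equation}\label{eq:energy}
a'(s)=\int_0^1\Big(|\p_su|^2-(\p_sH^s_t)(u)\Big)\,dt .
\end{equation}

We use three standard facts.

\begin{enumerate}
\item[(A)] \emph{Compactness} \cite[Chapter 4, Appendix B]{MS}. Let $P$ be a
closed Lagrangian. Assume that all $J$-holomorphic spheres, and all
$J$-holomorphic discs with boundary on $P$, are constant. Consider solutions of
$\p_su+J\p_tu=\nu(s,t,u)$ on an open disc, or on a half-disc whose diameter is
mapped to $P$, with $\nu$ in a $C^\infty$-bounded set. If they take values in a
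fixed compact set and $\|du\|_{L^2}$ is bounded, then all their derivatives are
uniformly bounded on compact subsets.

\item[(B)] \emph{Linear theory} \cite[Appendix C]{MS}. A real Cauchy--Riemann
operator over $\D$ with totally real boundary condition is Fredholm from
$W^{1,4}$ to $L^4$. The operator $\bar\p$ on maps $(\D,\p\D)\to(\C^n,\R^n)$ is
onto, and its kernel consists of the real constants.

\item[(C)] \emph{Invariance of the mod $2$ degree}, cf.\ \cite{Sma}. Let
$\mathcal F_\tau$, $\tau\in[0,1]$, be a smooth family of Fredholm sections of a
Banach bundle over a manifold $\mathcal B$ of $W^{1,4}$-maps, with compact zero
set in $[0,1]\times\mathcal B$. If $\mathcal F_0$ has exactly one zero and its
linearization there is invertible, then $\mathcal F_1$ has a zero. (Otherwise a
small perturbation away from $\tau=0,1$ would produce, in the component of that
zero, a compact $1$-manifold with one boundary point.)
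\end{enumerate}

\section{Contact manifolds with a rotating region}\label{sec:rot}

\begin{Def}\label{def:rot}
Let $(\Sigma^{2n-1},\xi)$ be a closed connected contact manifold. Consider a
contact form $\alpha$ for $\xi$, a closed $1$-form $\beta$ on $\Sigma$, an open
set $O\subset\Sigma$ with an $\alpha$-preserving $S^1$-action $\sigma_t$
generated by a vector field $Y$, and a non-empty closed invariant $n$-manifold
$\Lambda\subset O$. The integral of $\beta$ over a loop is called its
\emph{winding number}. These data form a \emph{rotating region} if the following
holds.
\begin{enumerate}
\item There is $\delta>0$ such that, for every integer $k\geq1$, each closed
Reeb orbit of $\alpha$ with winding number $k$ has period equal to $k$ or
greater than $k+\delta$. Multiple covers are included.
\item On $O$ we have $\beta(Y)=1$ and $\alpha(Y)\leq1$. The set
$\{\alpha(Y)=1\}$ is a compact neighborhood of $\Lambda$.
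\item The form $(\alpha-\beta)|_\Lambda$ is exact.
\end{enumerate}
\end{Def}

In this section and the next we fix such data and an admissible embedding
$\iota$. We first normalize $\lambda$. Write $\iota^*\lambda=g\alpha$.
Multiplying $\lambda$ by a non-zero constant only rescales the time shifts, so
we assume $g>1$. Let $Z$ be the Liouville field, $\om(Z,\cdot)=\lambda$. It is
transverse to the connected hypersurface $\p V$, hence points outward by Stokes'
theorem.

We may also assume that $Z$ is complete. Indeed, on the end of $M$ we have
$\om=d(r\alpha_\infty)$, so $\lambda=r\alpha_\infty+\kappa+d\zeta$, where
$\kappa$ is a closed form pulled back from the contact manifold at infinity. Cut
off $\zeta$ far from $V$, which changes neither $\om$ nor $\lambda|_V$. Then
$dr(Z)=r+\kappa(R_{\alpha_\infty})$ near infinity, so $Z$ is complete.

The flow of $Z$ now identifies $(0,\infty)\times\Sigma$ with an open subset of
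$M$ on which $\lambda=\rho\alpha$, with $\iota(\Sigma)=\{\rho=g\}$. Put
\[
P:=\{1\}\times\Lambda\subset V,\qquad b:=2\max g .
\]
By (3), $P$ is Lagrangian, and the integral of $\lambda$ over a loop in $P$ is
its winding number.

Fix an integer $k\geq1$. Choose $c>b+1$ and a smooth function
$h:(0,\infty)\to\R$, constant near $0$ and on $[c,\infty)$, such that
$0\leq h'\leq k+\delta$ and
\begin{equation}\label{eq:h}
\begin{gathered}
h'<k\ \text{ on }(0,\tfrac12),\qquad
h(\rho)=k(\rho-b)\ \text{ on }[\tfrac12,b],\qquad
h'>k\ \text{ on }(b,c-1],\\
h(c-1)>kc .
\end{gathered}
\end{equation}
The last condition holds if $c$ is large and $h'=k+\delta$ on $[b+1,c-1]$. Let
$W\supset V$ be the compact region bounded by $\{\rho=c\}$. We extend $h(\rho)$
by constants to a function $K:M\to\R$. Outside $\Int W$ it equals $\max K>0$.

Since $W$ deformation retracts onto $V$, admissibility lets us extend $[\beta]$
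to a class in $\mathrm H^1(W;\R)$. Thus winding numbers are defined for loops in
$W$ and are invariant under homotopies in $W$.

\begin{Lem}\label{lem:K}
A $1$-periodic orbit of $K$ with positive action lies in $\Int W$. If moreover
its winding number is $k$, then its action is $kb$.
\end{Lem}

\begin{proof}
Orbits meeting $M\setminus\Int W$ are constant and have negative action. An
orbit with winding number $k$ is a closed Reeb orbit of period
$h'(\rho)\leq k+\delta$, so $h'(\rho)=k$ by (1). Either $\rho\in[\frac12,b]$ and
the action $k\rho-h(\rho)$ equals $kb$, or $\rho\in[c-1,c]$ and the action is at
most $kc-h(c-1)<0$.
\end{proof}

\begin{Thm}\label{thm:orbit}
Let $H:S^1\times M\to\R$ be constant outside a compact set. Assume that
$H\geq K$, and that $H\leq m$ on $S^1\times P$ for some $m<k$. Then $H$ has a
$1$-periodic orbit with action in $[k-m,kb]$.
\end{Thm}

\section{Proof of Theorem \ref{thm:orbit}}\label{sec:proof}

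On $(0,c)\times O$ the rotation $\sigma_t$ preserves $\lambda$, so it is
generated by the Hamiltonian $\mu:=\lambda(Y)=\rho\,\alpha(Y)$. We compare $K$
with the $k$-fold rotation by means of the invariant function
\[
f:=K-k(\mu-b)=\big(h(\rho)-k(\rho-b)\big)+k\rho\big(1-\alpha(Y)\big).
\]
Both summands are non-negative, by \eqref{eq:h} and Definition
\ref{def:rot}(2). The zero set $f^{-1}(0)=[\frac12,b]\times\{\alpha(Y)=1\}$ is a
compact neighborhood of $P$. Fix a compact invariant set $Q\subset(0,c)\times O$
with $f^{-1}(0)\subset\Int Q$.

Choose a compatible $J$ which is $\sigma$-invariant near $Q$, satisfies
$d\rho\circ J=-\lambda$ on $[c,c+1]\times\Sigma$, and satisfies
$dr\circ J=-r\alpha_\infty$ far out on the end of $M$. These three regions are
disjoint. The following is a simple case of \cite[Lemma 7.2]{AS}.

\begin{Lem}\label{lem:escape}
Let $S$ be a compact connected Riemann surface with $\p S\neq\emptyset$. If a
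smooth map $u:S\to M$ is $J$-holomorphic on $u^{-1}(M\setminus W)$ and
$u(\p S)\subset W$, then $u(S)\subset W$. The same holds with $W$ replaced by
the compact region bounded by any sufficiently high level of $r$.
\end{Lem}

\begin{proof}
Let $\chi:M\to[0,1]$ be smooth, vanish exactly on $W$, be a non-decreasing
function of $\rho$ on $[c,c+1]\times\Sigma$, and equal $1$ elsewhere. On this
collar $(d\rho\wedge\lambda)(X,JX)=d\rho(X)^2+\lambda(X)^2\geq0$. Hence
\[
0=\int_Su^*d(\chi\lambda)\geq\int_S\chi(u)\,u^*\om .
\]
So $du=0$ on the open set $u^{-1}(M\setminus W)$. Any component of this set is
then also closed in $S$. As it misses $\p S$, there is no such component. For
the last claim use $r\alpha_\infty$ in place of $\lambda$.
\end{proof}

In particular, a $J$-holomorphic disc with boundary on $P$ lies in $W$. Its area
is the winding number of its boundary, which is zero, so the disc is constant.
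Holomorphic spheres are constant by exactness. Thus (A) applies.

Fix $p\in P$ and a smooth non-decreasing function $\eta$ with $\eta=0$ on
$(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. For $\ell\geq2$ and $\tau\in[0,1]$
set
\[
H^s:=K+\tau\,\eta(-s-\ell)\,(H-K)-\eta(s)f .
\]
This is defined on $M$ for $s\leq1$, and near $Q$ for all $s$. It is
non-increasing in $s$, and
\[
H^s=\begin{cases}
K+\tau(H-K)&s\leq-2\ell,\\
K&-\ell\leq s\leq1,\\
k(\mu-b)&s\geq2 .
\end{cases}
\]

\begin{Def}
Let $\M_\ell$ be the set of triples $(\tau,u,v)$, where $\tau\in[0,1]$ and
$u:[-3\ell,\infty)\times S^1\to M$ and $v:\D\to Q$ are smooth maps, such that
\begin{enumerate}
\item[(i)] $u(s,t)=\sigma_{kt}\big(v(e^{-2\pi(s+it)})\big)$ for $s\geq0$;
\item[(ii)] $u(-3\ell,\cdot)$ is a loop in $P$ with winding number $k$, and
$u(-3\ell,0)=p$;
\item[(iii)] $u$ solves \eqref{eq:floer}.
\end{enumerate}
\end{Def}

By invariance of $J$ and $f$, for $s\geq0$ equation \eqref{eq:floer} reads
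\begin{equation}\label{eq:cap}
\p_sv+J\big(\p_tv-(1-\eta(s))X_f(v)\big)=0 .
\end{equation}
Near $0\in\D$ this says that $v$ is $J$-holomorphic. So $\M_\ell$ is defined by
a smooth elliptic problem on a compact disc, the union of
$[-3\ell,1]\times S^1$ and $\D$.

As $s\to\infty$ the loops $u(s,\cdot)$ converge in $C^1$ to
$t\mapsto\sigma_{kt}(v(0))$, so $a(s)\to k\mu-k(\mu-b)=kb$. At the other end
$a(-3\ell)\geq k-m$, by (ii) and $H^s\leq H$. Therefore \eqref{eq:energy} shows
that $a$ is non-decreasing and
\begin{equation}\label{eq:bounds}
0<k-m\leq a(s)\leq kb,\qquad \iint|\p_su|^2\,ds\,dt\leq kb .
\end{equation}

\begin{Lem}\label{lem:compact}
\begin{enumerate}
\item[(a)] Each $\M_\ell$ is compact in the $C^\infty$-topology.
\item[(b)] Let $(\tau_j,u_j,v_j)\in\M_{\ell_j}$ with $\ell_j\to\infty$. Suppose
that $H^s$ equals a fixed Hamiltonian $H'$ on intervals $I_j\subset[-3\ell_j,0]$
of length $\ell_j$. Then there are $s_j\in\Int I_j$ such that a subsequence of
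$u_j(s_j,\cdot)$ converges in $C^1$ to a $1$-periodic orbit of $H'$ with action
in $[k-m,kb]$.
\end{enumerate}
\end{Lem}

\begin{proof}
Apply the last part of Lemma \ref{lem:escape} on $[-3\ell,0]\times S^1$. It
shows that all solutions take values in one compact set, independent of $\ell$.
By \eqref{eq:bounds} we can apply (A) locally to $u$ and to $v$. This bounds all
derivatives of $u$ on $[-3\ell,1]\times S^1$ and of $v$ on $\D$, uniformly in
$\ell$ and $\tau$. Part (a) follows from the Arzel\`a--Ascoli theorem.

For (b), use \eqref{eq:bounds} to choose $s_j$ such that, at $s=s_j$,
\[
\int_0^1|\p_tu_j-X_{H'_t}(u_j)|^2dt=\int_0^1|\p_su_j|^2dt\leq kb/\ell_j .
\]
A subsequence of these loops converges in $C^1$. The limit is an orbit of $H'$,
and its action lies in $[k-m,kb]$ by \eqref{eq:bounds}.
\end{proof}

The main point is that $v$ cannot reach the boundary of $Q$.

\begin{Lem}\label{lem:interior}
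If $\ell$ is large enough, then $v(\D)\subset\Int Q$ for all
$(\tau,u,v)\in\M_\ell$.
\end{Lem}

\begin{proof}
Suppose that $(\tau_j,u_j,v_j)\in\M_{\ell_j}$ are counterexamples with
$\ell_j\to\infty$, and let $a_j$ be their action functions. We pass to
subsequences freely. By Lemma \ref{lem:compact}(b) with $I_j=[-\ell_j,0]$, the
loops $u_j(s_j,\cdot)$ converge to an orbit $x$ of $K$ with positive action. By
Lemma \ref{lem:K} it lies in $\Int W$.

For large $j$ the cylinder $u_j|_{[s_j,0]\times S^1}$ therefore has both
boundary loops in $W$. It is $J$-holomorphic outside $W$, where $K$ is constant,
so it lies in $W$ by Lemma \ref{lem:escape}. For $s\geq0$ we have
$u_j\in Q\subset W$. Hence $x$ is homotopic in $W$ to
$t\mapsto\sigma_{kt}(v_j(0))$, and so has winding number $k$. Lemma \ref{lem:K}
now gives $a_j(s_j)\to\A_K(x)=kb$. By \eqref{eq:energy} and the invariance of
$J$ and $f$,
\[
\int_0^\infty\!\!\int_0^1\Big(|\p_sv_j|^2+\eta'(s)f(v_j)\Big)\,dt\,ds
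=kb-a_j(0)\leq kb-a_j(s_j)\longrightarrow0 .
\]
By the uniform bounds in the previous proof, $v_j$ converges in $C^\infty(\D)$
to a map $v:\D\to Q$. Both terms of the integrand are non-negative, so both
vanish for $v$. The first shows that $v$ is constant, and the second shows that
its value lies in $f^{-1}(0)\subset\Int Q$. Thus $v_j(\D)\subset\Int Q$ for
large $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbit}]
Let $\ell$ be large. Let $\mathcal B$ be the Banach manifold of pairs of
$W^{1,4}$-maps $u:[-3\ell,1]\times S^1\to M$ and $v:\D\to\Int Q$ which satisfy
(ii), and (i) on the overlap. Equations \eqref{eq:floer} and \eqref{eq:cap}
define sections $\mathcal F_\tau$ over $\mathcal B$. Since $\sigma_{kt}$
preserves $J$, the bundles $u^*TM$ and $v^*TM$ form one complex vector bundle
over the disc, and the linearization of $\mathcal F_\tau$ is a real
Cauchy--Riemann operator on it. So $\mathcal F_\tau$ is Fredholm by (B). By
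elliptic regularity and Lemma \ref{lem:interior}, the zero set of the family is
all of $\M_\ell$. It is compact by Lemma \ref{lem:compact}(a).

Let $\tau=0$. Since $K=k(1-b)$ on $P$, every solution has $a(-3\ell)=kb$. Hence
$a$ is constant and $\p_su=0$, and (i) and (ii) force
\[
u(s,t)=\sigma_{kt}(p),\qquad v\equiv p .
\]
Recall that $P$ is invariant and that $f$ vanishes near $P$. For maps close to
this one we may therefore make the substitution (i) on the whole cylinder. The
problem becomes that of $J$-holomorphic discs with boundary on $P$ which send a
given boundary point to $p$, and our map becomes the constant disc. So it is
indeed a solution. Its linearization is $\bar\p$ on maps
$(\D,\p\D)\to(T_pM,T_pP)\cong(\C^n,\R^n)$ vanishing at that boundary point,
which is invertible by (B).

By (C), for every large $\ell$ the set $\M_\ell$ contains a triple with
$\tau=1$. Lemma \ref{lem:compact}(b) with $I_j=[-3\ell_j,-2\ell_j]$ and $H'=H$
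gives the required orbit.
\end{proof}

\section{Revisiting the construction}\label{sec:construction}

We spell out the definition of $(\Sigma,\xi)$ from \cite{AM}. The fibration
$\widetilde E$ is made a product over a small disc, and the fibers over a
smaller disc are removed. A large multiple of a Liouville form of the remaining
annulus is then added to the Liouville form of the total space. The result is a
Liouville form $\Theta$ on $E$ whose Liouville field points outward along all
faces, and for which the regular fibers are symplectic.

After scaling $\Theta$, the annulus has coordinates
$(y,\vartheta)\in[y_0,1]\times S^1$, where $y_0<0$ and $y=1$ is the new boundary
circle, with the following property. Near the face $\{y=1\}$ and near the
horizontal boundary $[y_0,1]\times S^1\times\p F$, the fibration is a product
and
\[
\Theta=y\,d\vartheta+\theta ,
\]
where $\theta$ is the Liouville form of $F$. The hypersurface $\Sigma$ is $\p E$
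with its corners rounded, and $\xi=\ker\Theta|_\Sigma$. Different roundings are
contactomorphic via the Liouville flow.

\begin{Prop}\label{prop:model}
The contact manifold $(\Sigma,\xi)$ has a rotating region.
\end{Prop}

\begin{proof}
Since $\pi$ has a critical point, $\Int F$ contains a vanishing cycle $L$. This
is a Lagrangian sphere which bounds a Lagrangian disc in $E$, so $\theta|_L$ is
exact. Take a thin collar $[r_0,1]\times\p F$ disjoint from $L$, with $r_0>0$,
on which $\theta=r\,\theta|_{\p F}$. Round the two corners of the half-strip
$\{y_0\leq y\leq1,\ r\leq1\}\subset\R^2$ within $\{r>r_0\}$, keeping it convex.
We use the resulting boundary curve $\Gamma$ to define $\Sigma$. For small
$\epsilon>0$ put
\[
\alpha=\Theta|_\Sigma,\quad\beta=d\vartheta,\quad
O=\Sigma\cap\{y>1-\epsilon\},\quad Y=\p_\vartheta,\quad
\Lambda=\{1\}\times S^1\times L .
\]
Then $\alpha(Y)=y$ and $(\alpha-\beta)|_\Lambda=\theta|_L$. This gives (2) and
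(3) of Definition \ref{def:rot}. For (1) we divide $\Sigma$ into three parts,
each invariant under the Reeb flow.

On the face $\{y=1\}$ we have $R=\p_\vartheta$, so the period of a closed orbit
equals its winding number.

On the face $\{y=y_0\}$ the Reeb field is nowhere tangent to the fibers, because
they are symplectic. So $\beta(R)$ has constant sign there. Near the horizontal
boundary it equals $1/y_0$. Hence all closed orbits in this face have negative
winding number.

Over the collar, let $(\nu_1,\nu_2)$ be the outward normal of $\Gamma$ at
$(y,r)$, scaled so that $y\nu_1+r\nu_2=1$. Then $\nu_2\geq0$ and
$R=\nu_1\p_\vartheta+\nu_2R_{\p F}$, where $R_{\p F}$ is the Reeb field of
$\theta|_{\p F}$. Since $(1,r_0)\in\Gamma$, convexity gives
$\nu_1+r_0\nu_2\leq1$. A closed orbit with period $T$ and winding number
$k\geq1$ has $T\nu_1=k$, and so
\[
T\geq k+r_0\,T\nu_2 .
\]
If $\nu_2=0$, then $y=1$ and $T=k$. Otherwise $T\nu_2$ is the period of a closed
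orbit of $R_{\p F}$. Such periods have a positive lower bound because $\p F$ is
compact. This proves (1).
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:shifts}}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:shifts}]
By Proposition \ref{prop:model} we are in the setting of Section \ref{sec:rot}.
Write $\phi=\phi_1$, where $\phi_t$ is generated by a compactly supported
Hamiltonian $G_t$ which vanishes for $t$ near $0$ and $1$. Let $N$ be an upper
bound for $|G_t|$ and $|\lambda(X_{G_t})-G_t|$. Fix an integer $k>2N$ and the
corresponding function $K$.

We now use the coordinate $r:=\rho/g$ on $(0,\infty)\times\Sigma$. Then
$\iota(\Sigma)=\{r=1\}$, and the Hamiltonian flow of $r$ extends the Reeb flow
$\varphi^t$. For $0<\epsilon<1$ let $q(r)$ be a smooth non-decreasing function
equal to $0$ for $r\leq1$ and to $\max K$ for $r\geq1+\epsilon$. Extend $q$ and
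$B:=rq'-q$ to $M$ by constants. We have $q\geq K$, since $K\leq0$ on $V$ and on
$\{r\leq2\}$. Let $\psi_t$ be the Hamiltonian flow of $q$. Then
$\psi_t\circ\phi_t$ is generated by
\[
H_t:=q+G_t\circ\psi_t^{-1}+N .
\]
This Hamiltonian satisfies $H\geq K$, and $H\leq2N$ on $P$. By Theorem
\ref{thm:orbit} it has a $1$-periodic orbit $x(t)=\psi_t(\gamma(t))$, where
$\gamma(t)=\phi_t(x_\epsilon)$, with $k-2N\leq\A_H(x)\leq kb$.

Cartan's formula gives $\psi_t^*\lambda=\lambda+t\,dB$. Therefore
\[
\lambda(\dot x)-H_t(x)=\frac{d}{dt}\Big(t\,B(\gamma(t))\Big)
+\big(\lambda(X_{G_t})-G_t\big)(\gamma(t))-N ,
\]
and integrating we obtain
\[
0<k-2N\leq B(\phi(x_\epsilon))\leq kb+2N .
\]
Outside the shell $\{1<r<1+\epsilon\}$ we have $B\leq0$, so $\phi(x_\epsilon)$
lies in this shell. Let $T_\epsilon$ be the value of $q'=(B+q)/r$ at that point.
Then
\[
x_\epsilon=\psi_1(\phi(x_\epsilon))=\varphi^{T_\epsilon}(\phi(x_\epsilon)),
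\qquad \tfrac k2-N\leq T_\epsilon\leq kb+2N+\max K .
\]
These bounds do not depend on $\epsilon$. Letting $\epsilon\to0$ along a
subsequence, we find $x_0\in\iota(\Sigma)$ and $T\geq\frac k2-N$ with
$\phi(x_0)=\varphi^{-T}(x_0)$. Since $k$ can be arbitrarily large, the theorem
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a generic positive function $g$, all closed Reeb orbits of $g\alpha$ are
non-degenerate; see \cite[Appendix]{ABW} or \cite[Theorem B.1]{CF}. Every small
change of $g$ is realized by pushing $\iota$ along $Z$, and this preserves
admissibility. Moreover, non-degeneracy up to a given period is an open
condition on $\iota$. So for generic $\iota$ the Reeb flow is non-degenerate, and
has only countably many closed leaves. Fix such an $\iota$.

For each closed leaf $\gamma$, the condition $\phi(\gamma)\cap\gamma=\emptyset$
is open in $\Ham_c(M,\om)$. It is also dense. To see this, choose finitely many
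compactly supported functions $G_i$ whose Hamiltonian vector fields span $TM$
along $\phi(\gamma)$, and let $\Phi_w$ be the time-one map of $\sum w_iG_i$. For
$w$ in a small ball, the map $(w,x)\mapsto\Phi_w(\phi(x))$, $x\in\gamma$, is a
submersion. By Sard's theorem the curves $\Phi_w(\phi(\gamma))$ and $\gamma$ are
transverse for almost all such $w$. They are then disjoint, since $\dim M\geq4$.

Thus a generic $\phi$ has no leaf-wise intersection on a closed leaf. Each of
its leaf-wise intersections then has exactly one time shift. By Theorem
\ref{thm:shifts} there are infinitely many time shifts, hence infinitely many
leaf-wise intersections.
\end{proof}

\end{document}
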